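\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{Short Proofs of Tight Bounds for the Parking Permit Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coester and Turoczy recently showed that the Parking Permit Problem (PPP) with $K$ permit types has deterministic competitive ratio $K$ and randomized competitive ratio $\ln K+\ln\ln K+O(1)$. We give shorter, self-contained proofs of these results. The randomized lower bound comes from a single input distribution with independent gaps between requests, and the upper bound from a primal-dual update whose cost telescopes. The two bounds coincide, so we also obtain the randomized competitive ratio \emph{exactly}, as Coester and Turoczy conjectured it.
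\end{abstract}

\section{Introduction}

The Parking Permit Problem (PPP), due to Meyerson~\cite{Meyerson}, is the basic online problem about resources that are leased for a limited time. A commuter needs a parking permit on every rainy day and learns the weather only each morning. Permits come in $K$ types, each with its own price and duration, and they run out on schedule whether or not they are used. The commuter wants to spend little more than someone who knew the weather in advance.

Meyerson found the competitive ratios up to constant factors by passing to the \emph{Laminar} PPP, in which the available permits form a nested family of intervals. Coester and Turoczy~\cite{CT} removed these factors. Their randomized lower bound still goes through the laminar and fractional versions of the problem, and then through an induction whose step is a continuous optimization problem. Their algorithm is analyzed with an infeasible dual solution that is scaled down afterwards, and its guarantee exceeds the lower bound by an additive constant. In this paper we show that none of these steps is needed.

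\subsection{Our Results}

Define $S_0:=0$, $S_1:=1$ and, for $k\ge1$,
\begin{equation}\label{eq:rec}
S_{k+1}:=S_k+\frac{S_k}{e^{S_k}-1}=\frac{S_k}{1-e^{-S_k}}.
\end{equation}
This sequence was introduced in~\cite{CT}. We reprove all three theorems of that paper and strengthen one of them; see Table~\ref{tab:bounds}.

\begin{table}[ht]
\centering\small
\begin{tabular}{llcc}
\toprule
 & & Deterministic PPP & Randomized PPP\\
\midrule
Upper bounds & Previous~\cite{CT} & $K$ & $\ln K+\ln\ln K+2+o(1)$\\
             & This paper & $K$ & $S_K$\\
\midrule
Lower bounds & Previous~\cite{CT} & $K$ & $S_K$\\
             & This paper & $K$ & $S_K$\\
\bottomrule
\end{tabular}
\caption{Bounds for the PPP with $K$ permit types. Here $S_K=\ln K+\ln\ln K+o(1)$.}
\label{tab:bounds}
\end{table}

Section~\ref{sec:det} treats deterministic algorithms. The upper bound uses no linear program, and the lower bound replaces the induction of~\cite{CT} by an average over $K$ offline solutions.

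\begin{theorem}[\cite{CT}]\label{thm:det}
With $K$ permit types, the best competitive ratio of a deterministic algorithm is $K$.
\end{theorem}

Section~\ref{sec:rand} treats randomized algorithms. The algorithm of~\cite{CT} buys each type at a rate determined by how much of that \emph{type} it holds. Ours looks only at \emph{when its permits expire}. Its spending rates are consecutive differences of one sequence, and both halves of the analysis follow by adding them up. The dual solution is feasible as it stands, and there is no parameter to tune.

\begin{theorem}\label{thm:upper}
For every choice of $K$ permit types there is an $S_K$-competitive randomized algorithm.
\end{theorem}

For the lower bound, we draw the gaps between rainy days independently, so that a permit of cost $C$ covers at most $C$ rainy days in expectation whenever it is bought. This one observation handles all online algorithms, and what remains is a calculation about the offline optimum.

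\begin{theorem}[\cite{CT}]\label{thm:lower}
For every $\rho<S_K$ there are $K$ permit types for which no randomized algorithm is $\rho$-competitive.
\end{theorem}

Thus the randomized competitive ratio is exactly $S_K$ for every $K$, which confirms the conjecture in~\cite{CT}. The upper bound $\ln K+\ln\ln K+O(1)$ of~\cite{CT} follows from Theorem~\ref{thm:upper} and the estimate for $S_K$ in Lemma~\ref{lem:asym}.

\subsection{Related Work}

\subsubsection{The Parking Permit Problem}

Ski rental is the PPP with a one-day permit and a permit that never expires. Its randomized competitive ratio is $e/(e-1)=S_2$~\cite{KMMO}, and an exponentially distributed season length is the standard hard input for it.

Meyerson~\cite{Meyerson} proved the bounds $\Theta(K)$ and $\Theta(\log K)$ for the PPP. Two of our arguments descend from his. His deterministic algorithm for the Laminar PPP imitates the optimal solution for the days seen so far, and we apply that rule without laminarity. His randomized lower bound uses a recursive random input in which each interval has a geometrically distributed number of active subintervals. Our input is of the same kind, with the mean sent to infinity and the subintervals replaced by independent gaps.

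The closest work is that of Coester and Turoczy~\cite{CT}. Besides the sequence $S_K$ and its interpretation as iterated ski rental, we take from it the adversary of Lemma~\ref{lem:detlower}, the rounding rule of Lemma~\ref{lem:round}, and the idea of comparing $K$ with $e^{S_K}/S_K$ in Lemma~\ref{lem:asym}. No result of~\cite{CT} or~\cite{Meyerson} is used without proof.

\subsubsection{Primal-Dual Algorithms}

Our fractional algorithm follows the online primal-dual method of Buchbinder and Naor~\cite{BN}: raise the dual variable of a violated constraint, and let the primal variables grow with it until the constraint holds. Proving dual feasibility through the growth of the \emph{total} mass bought in a sliding window is an idea of~\cite{CT}. The new ingredient here is the update rule~\eqref{eq:update}, together with its analysis.

\subsection{Preliminaries}

A permit of type $k\in\{1,\dots,K\}$ costs $C_k>0$ and lasts $D_k\in\mathbb Z_{>0}$ days. If bought on day $t$, it is valid on days $t,\dots,t+D_k-1$. Days $1,\dots,T$ are revealed one at a time, with $T$ unknown to the algorithm, and each rainy day must be covered by a valid permit. The symbols $\alg$ and $\opt$ stand for the online algorithm and the offline optimum, and also for their costs. An algorithm is $\rho$-competitive if $\E[\alg]\le\rho\cdot\opt$ on every fixed input.

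A \emph{feasible dual solution} assigns numbers $y_t\ge0$ to the rainy days, and $0$ to all other days, so that for each $k$ any $D_k$ consecutive days receive at most $C_k$ in total. Summing over the permits of an optimal solution gives weak duality: $\sum_t y_t\le\opt$.

The sequence $S_k$ is strictly increasing. The recurrence~\eqref{eq:rec} enters our two randomized bounds through one identity each. For $k\ge1$ and an exponential random variable $Z$ of mean $1$,
\begin{equation}\label{eq:identities}
\int_0^1\frac{dz}{S_k-S_{k-1}z}=1
\qquad\text{and}\qquad
\E\min\Bigl\{1,\frac{Z}{S_k}\Bigr\}=\frac1{S_{k+1}}.
\end{equation}
The first is clear for $k=1$. For $k\ge2$ the integral equals $\frac1{S_{k-1}}\ln\frac{S_k}{S_k-S_{k-1}}$, and $S_k-S_{k-1}=S_ke^{-S_{k-1}}$ by~\eqref{eq:rec}. In the second, the expectation equals $\int_0^1e^{-S_kz}\,dz=(1-e^{-S_k})/S_k$.

\section{Warm-Up: Deterministic Algorithms}\label{sec:det}

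The two lemmas of this section prove Theorem~\ref{thm:det}.

\subsection{Deterministic Algorithm}

On a rainy day $t$ that is not yet covered, compute an optimal solution for days $1,\dots,t$. Choose a permit of that solution which is valid on day $t$, and buy a permit of the same type.

\begin{lemma}\label{lem:detupper}
This algorithm is $K$-competitive.
\end{lemma}

\begin{proof}
Let $f(t)$ be the optimal cost for days $1,\dots,t$, with $f(t)=0$ for $t\le0$. Suppose type $k$ is bought on day $t$. Deleting the chosen permit from the optimal solution leaves all rainy days up to $t-D_k$ covered, so $C_k\le f(t)-f(t-D_k)$. Purchases of type $k$ are at least $D_k$ days apart, so the corresponding intervals $(t-D_k,t]$ are disjoint. Since $f$ is nondecreasing, the algorithm spends at most $f(T)=\opt$ on each type.
\end{proof}

\subsection{Deterministic Lower Bound}

\begin{lemma}\label{lem:detlower}
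For every $\rho<K$ there are $K$ permit types for which no deterministic algorithm is $\rho$-competitive.
\end{lemma}

\begin{proof}
For an integer $N\ge2$, let $C_k=N^{k-1}$, $D_k=C_k^2$ and $T=ND_K$. Let it rain precisely on those days that $\alg$ begins without a valid permit. Then $\alg$ holds a permit on all $T$ days. Type $k$ costs $1/C_k$ per day, so $\alg\ge T/C_K=NC_K$.

Fix $k$, and let $A_k$ be the amount that $\alg$ spends on type $k$. Cover the rainy days by disjoint windows of $D_k$ days, each starting on the first rainy day not yet covered. Consider a window other than the last. The algorithm enters it without a permit, so it covers all $D_k$ days with permits bought inside the window. If none of these has type $k$, it spends at least $NC_k$ there: a larger type costs at least that much, and using only smaller types costs at least $D_k/C_{k-1}=NC_k$. Buying one type $k$ permit per window therefore shows that
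\[
\opt\le A_k+\frac{\alg}{N}+C_k\le A_k+\frac{2\,\alg}{N}.
\]
Summing over $k$ gives $K\cdot\opt\le(1+2K/N)\,\alg$. Now take $N$ large.
\end{proof}

\section{Randomized Algorithms}\label{sec:rand}

We prove Theorem~\ref{thm:upper} and then Theorem~\ref{thm:lower}. The two proofs are independent.

\subsection{Randomized Primal-Dual Algorithm}

We first buy permits fractionally and then round at no loss. Assume that $D_1<\dots<D_K$ and $C_1<\dots<C_K$. This can be arranged by repeatedly discarding a type that is neither longer nor cheaper than some other type, which leaves $\opt$ unchanged and only decreases $S_K$. Put $D_0:=0$.

Let $x_{k,t}$ be the mass of type $k$ bought on day $t$. At any moment, the \emph{deficit} of day $\tau$ is
\[
u(\tau):=1-\sum_{k=1}^K\ \sum_{s=\tau-D_k+1}^{\tau}x_{k,s},
\]
that is, one minus the mass bought so far that is valid on day $\tau$. On day $t$, no permit bought so far starts later than $t$. Hence, provided $\mathbf x\ge0$,
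\begin{equation}\label{eq:mono}
u(t)\le u(t+1)\le\dots\le u(t+D_K)=1 .
\end{equation}

\begin{algorithm}[ht]
\caption{Fractional algorithm}\label{alg:frac}
\begin{algorithmic}[1]
\State Start with $\mathbf x=\mathbf 0$ and $\mathbf y=\mathbf 0$.
\For{each rainy day $t$}
\State While $u(t)>0$, raise $y_t$ continuously, and raise all $x_{k,t}$ according to
\begin{equation}\label{eq:update}
C_k\,\frac{dx_{k,t}}{dy_t}=S_k\,u(t+D_k)-S_{k-1}\,u(t+D_{k-1}).
\end{equation}
\EndFor
\end{algorithmic}
\end{algorithm}

To interpret~\eqref{eq:update}, write its right-hand side as
\[
(S_k-S_{k-1})\,u(t+D_k)+S_{k-1}\bigl(u(t+D_k)-u(t+D_{k-1})\bigr).
\]
The first term gets type $k$ started. The second is a multiplicative update, driven by the mass of any type that expires between days $t+D_{k-1}$ and $t+D_k$.

\begin{lemma}\label{lem:frac}
Algorithm~\ref{alg:frac} ends each rainy day $t$ with $u(t)=0$, and its cost $\sum_{k,t}C_kx_{k,t}$ is at most $S_K\cdot\opt$.
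\end{lemma}

\begin{proof}
By weak duality, it is enough to establish three claims.
\begin{enumerate}
\item The variables only increase, deficits are never negative, and each rainy day $t$ ends with $u(t)=0$.
\item The cost equals $S_K\sum_ty_t$.
\item The vector $\mathbf y$ is a feasible dual solution.
\end{enumerate}

For Claim~1, suppose inductively that a rainy day $t$ starts with $\mathbf x\ge0$ and $u\ge0$. The linear system~\eqref{eq:update} has a solution for all $y_t\ge0$. As long as $\mathbf x\ge0$ and $u(t)>0$, its right-hand side is at least $(S_k-S_{k-1})\,u(t+D_k)>0$ by~\eqref{eq:mono}. So every $x_{k,t}$ strictly increases until $u(t)=0$. This point is reached, because $C_Kx_{K,t}$ grows at rate at least $S_K-S_{K-1}$. Later days keep a nonnegative deficit by~\eqref{eq:mono}, and earlier days are unaffected.

For Claim~2, sum~\eqref{eq:update} over $k$. The sum telescopes to $S_K\,u(t+D_K)=S_K$.

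For Claim~3, fix $k$ and a window of $D_k$ consecutive days with last day $b$. Let $Y$ be the current sum of $y_t$ over the window. Let $X$ be the current mass of permits of types $1,\dots,k$ that are valid on day $b$, and let $X^*$ be its final value. All these permits are bought inside the window, so $X$ starts at $0$ and increases continuously with $Y$. We may assume that $Y$ becomes positive, and then $X^*>0$ by Claim~1.

Consider a moment when $y_t$ is rising for some $t$ in the window. We have
\begin{equation}\label{eq:two}
u(t+D_k)\ge u(b)+X
\qquad\text{and}\qquad
u(b)\ge X^*-X .
\end{equation}
The first inequality holds because every permit valid on day $t+D_k$ is valid on day $b$, while those counted in $X$ are valid on day $b$ but not on day $t+D_k$. The second holds because all further growth of $X$ is subtracted from $u(b)$, which stays nonnegative.

Let $j\le k$ be the smallest type with $t+D_j>b$. Today's purchases of types $j,\dots,k$ all count towards $X$. Summing~\eqref{eq:update} over these types, whose costs are at most $C_k$, gives
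\begin{align*}
C_k\,\frac{dX}{dY}
&\ge S_k\,u(t+D_k)-S_{j-1}\,u(t+D_{j-1})\\
&\ge S_k\,u(t+D_k)-S_{k-1}\,u(b) &&\text{by~\eqref{eq:mono}, as $t+D_{j-1}\le b$,}\\
&\ge S_kX+(S_k-S_{k-1})\,u(b) &&\text{by~\eqref{eq:two},}\\
&\ge S_kX^*-S_{k-1}(X^*-X) &&\text{by~\eqref{eq:two}.}
\end{align*}
Integrating, substituting $z=1-X/X^*$ and using~\eqref{eq:identities}, we find that the final value of $Y$ is at most
\[
C_k\int_0^{X^*}\frac{dX}{S_kX^*-S_{k-1}(X^*-X)}
=C_k\int_0^1\frac{dz}{S_k-S_{k-1}z}=C_k. \qedhere
\]
\end{proof}

The randomized algorithm runs Algorithm~\ref{alg:frac} in the background and rounds as in~\cite{CT}. On a rainy day $t$ on which it has no valid permit, it buys one, choosing type $k$ with probability $x_{k,t}/\sum_jx_{j,t}$.

\begin{lemma}\label{lem:round}
The randomized algorithm is well defined, and it buys type $k$ on day $t$ with probability $x_{k,t}$.
\end{lemma}

\begin{proof}
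We use induction on $t$; only rainy days need an argument. The algorithm never holds two valid permits at once. By the induction hypothesis, the probability that it begins day $t$ without one is therefore the value of $u(t)$ at the start of the day. This value is $\sum_jx_{j,t}$, since the day ends with $u(t)=0$. If it is zero, no purchase is needed. Otherwise, multiplying it by $x_{k,t}/\sum_jx_{j,t}$ gives $x_{k,t}$.
\end{proof}

Hence $\E[\alg]=\sum_{k,t}C_kx_{k,t}\le S_K\cdot\opt$, which proves Theorem~\ref{thm:upper}.

\subsection{Randomized Lower Bound}

We use the easy direction of Yao's principle~\cite{Yao}. The case $K=1$ is trivial, so let $K\ge2$. For integers $M>N\ge2$, put $C_k=N^{k-1}$ and $D_k=M^{k-1}$. The input is generated as follows.

\begin{quote}
Day $1$ is rainy. After a rainy day has been served, draw an independent \emph{level} $L\in\{1,\dots,K\}$ for it, with $\Prob[L\ge k]=1/C_k$. If $L=K$, the input ends. Otherwise the next rainy day comes $D_L$ days later.
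\end{quote}

The number $R$ of rainy days is geometric with mean $C_K$. Its distribution does not depend on $M$, so we can choose $M$ large enough that $\E[R\cdot\mathbf 1_{R>M}]\le1$.

\begin{lemma}\label{lem:online}
Every online algorithm has $\E[\alg]\ge C_K$ on this input.
\end{lemma}

\begin{proof}
We may assume that permits are bought only on rainy days, since postponing a purchase to the next rainy day does no harm. A permit of type $k$ is useless once a level of at least $k$ has been drawn after its purchase. Conditioned on everything up to the purchase, the number of draws until this happens is geometric with mean $C_k$. So the permit covers at most $C_k$ rainy days in expectation, which is its cost. All $R$ rainy days are covered, so summing over purchases gives $\E[\alg]\ge\E[R]=C_K$.
\end{proof}

\begin{lemma}\label{lem:offline}
On this input, $\E[\opt]\le C_K\,(1/S_K+K/N)$.
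\end{lemma}

\begin{proof}
Cut the sequence of rainy days after each day of level at least $k$, and call the pieces \emph{$k$-blocks}. A $1$-block is a single day, and the whole input is one $K$-block. Give each $1$-block the \emph{price} $1$. Give each $(k+1)$-block the price $C_{k+1}$ or the total price of its $k$-blocks, whichever is smaller.

Consecutive rainy days of a $(k+1)$-block are at most $D_k$ days apart. If $R\le M$, each such block thus fits into one permit of type $k+1$, and $\opt$ is at most the price of the whole input. If $R>M$, we use $\opt\le R$. Writing $\mu_kC_k$ for the expected price of the first $k$-block, we get $\E[\opt]\le\mu_KC_K+1$. As $1\le C_K/N$, it remains to show by induction that
\[
\mu_k\le\frac1{S_k}+\frac{k-1}{N}.
\]

We have $\mu_1=1$. The price of a $k$-block is determined by the levels before its last day. Independently of those, its last day has level at least $k+1$ with probability $1/N$. Hence the number $G$ of $k$-blocks in the first $(k+1)$-block is geometric with mean $N$, and given $G$, each of them has expected price $\mu_kC_k$. By Jensen's inequality conditioned on $G$, and then the induction hypothesis,
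\[
\mu_{k+1}\le\E\min\Bigl\{1,\frac{\mu_kG}{N}\Bigr\}
\le\E\min\Bigl\{1,\frac{G}{NS_k}\Bigr\}+\frac{k-1}{N}.
\]
Since $\Prob[G>g]=(1-1/N)^{\lfloor g\rfloor}\le e^{-(g-1)/N}$ for $g\ge1$, the variable $G$ is stochastically dominated by $1+NZ$, where $Z$ is exponential of mean $1$. By~\eqref{eq:identities} and $S_k\ge1$, the last expectation is thus at most $1/S_{k+1}+1/N$. This completes the induction.
\end{proof}

A $\rho$-competitive algorithm satisfies $\E[\alg]\le\rho\,\E[\opt]$ on our random input. Lemmas~\ref{lem:online} and~\ref{lem:offline} then give $1/\rho\le1/S_K+K/N$. For $\rho<S_K$ this fails once $N$ is large, which proves Theorem~\ref{thm:lower}.

Finally, we record the growth of $S_K$. The short proof is in Appendix~\ref{app:omitted}.

\begin{lemma}[\cite{CT}]\label{lem:asym}
As $K\to\infty$, we have $S_K=\ln K+\ln\ln K+o(1)$.
\end{lemma}

\appendix
\section{Omitted Proofs}\label{app:omitted}

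\begin{proof}[Proof of Lemma~\ref{lem:asym}]
Let $h_k:=S_{k+1}-S_k=S_k/(e^{S_k}-1)$. If $S_k$ were bounded, these increments would be bounded away from $0$, which is impossible. So $S_k\to\infty$ and $h_k\to0$. Since $S_{k+1}=h_ke^{S_k}$, we have the exact identity
\[
\frac{e^{S_{k+1}}}{S_{k+1}}-\frac{e^{S_k}}{S_k}
=\frac{e^{h_k}}{h_k}-\Bigl(\frac1{h_k}+\frac1{S_k}\Bigr)
=\frac{e^{h_k}-1}{h_k}-\frac1{S_k},
\]
and the right-hand side tends to $1$. Summing gives $e^{S_K}/S_K=(1+o(1))K$, that is, $S_K=\ln K+\ln S_K+o(1)$. It follows that $S_K/\ln K\to1$, and so $\ln S_K=\ln\ln K+o(1)$.
\end{proof}

\end{document}
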